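\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\begin{document}

\title[A short proof of the decomposition into John domains]{A short proof of the decomposition of regular planar domains into John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Friedrich's theorem that a bounded, simply connected planar $C^1$-domain can be cut into finitely many Lipschitz pieces, with a John constant depending only on $\theta$, while the total perimeter grows by a factor of at most $1+\theta$. The pieces come from one finite minimization problem: we group the cells of a fine Voronoi tessellation so as to minimize the sum, over all groups, of the perimeter minus a small multiple of the square root of the area. For small $\theta$ the argument gives a John constant of order $\theta^4$.
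\end{abstract}

\maketitle

\section{Introduction}

Whether a Poincar\'e or Korn inequality holds on a domain, and with which constant, depends on its shape. Thin necks make the constants large, and outward cusps can destroy the inequalities. Both defects are excluded by the condition of John \cite{John,MS}. On a John domain the Sobolev--Poincar\'e inequality \cite{Bojarski} and Korn's inequality \cite{ADM,DRS} hold with constants controlled by the John constant. For simply connected planar domains the condition is also necessary \cite{BK,JK}.

In free discontinuity problems the domain is one of the unknowns, and no bound on its John constant is available. With a view to a piecewise Korn inequality \cite{F2}, Friedrich showed that a few cuts are enough to restore such a bound. The purpose of this article is a new proof of his result \cite[Theorem 1.1]{F1}.

\begin{theorem}\label{th:main}
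For every $\theta>0$ there exists $\varrho=\varrho(\theta)>0$ with the following property. Every bounded, simply connected domain $\Omega\subset\R^2$ with $C^1$-boundary contains pairwise disjoint $\varrho$-John domains $\Omega_1,\dots,\Omega_N$ with Lipschitz boundary which cover $\Omega$ up to a null set and satisfy
\begin{equation}\label{eq:main}
\sum_{j=1}^N\Ha(\partial\Omega_j)\le(1+\theta)\,\Ha(\partial\Omega).
\end{equation}
\end{theorem}

We obtain the value $\varrho=c\,\theta^4(1+\theta)^{-4}$ with a universal $c>0$.

An earlier theorem of Jones \cite[Theorem 2]{Jones} decomposes simply connected domains with boundary of finite length into countably many uniformly Lipschitz, star-shaped pieces, with a universal constant in place of $1+\theta$. See \cite{Krandel} for versions in higher dimensions. Jones works with conformal maps. The proof in \cite{F1} is elementary but long. It cuts polygons first into semiconvex and then into rotund ones, builds John curves by modifying shortest paths, and finally attaches a boundary layer to the polygonal pieces.

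Our argument has two parts. In the first we divide $\Omega$ itself into finitely many small cells and group them into pieces $\Omega_j$ so that
\begin{equation}\label{eq:energy}
\sum\nolimits_j\big(\Ha(\partial\Omega_j)-\eps|\Omega_j|^{1/2}\big),\qquad \eps=\frac{\theta}{1+\theta},
\end{equation}
is minimal. Comparison with the undivided domain gives \eqref{eq:main}. Filling the holes of a piece shows that it is a Jordan domain. Splitting a piece shows that it has no thin necks, because the square root is strictly subadditive. No cut has to be constructed by hand, and there is no passage through polygons. In the second part we show that a Jordan domain without thin necks is a John domain. We join two points by following the centres of those inscribed discs which no path between the points can avoid.

The second part is essentially known. It is a form of the argument of Buckley and Koskela \cite{BK} based on their separation property, and it is closest to the criterion of Jiang and Kauranen \cite[Section 3]{JK}; see also the crosscut conditions in \cite{NV}. We give a direct proof which uses none of these results and no conformal maps. The route from minimality through a relative isoperimetric inequality to the John condition is that of David and Semmes \cite{DS} for quasiminimal surfaces. Cutting along sparse cuts until none is left is familiar from graph clustering \cite{KVV}. What we add is the use of \eqref{eq:energy} on a finite set of competitors, and the short proof of a separation property in Lemma \ref{le:gates}. Apart from elementary facts, we rely only on two classical theorems of plane topology, those of Jordan and Janiszewski.

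Section \ref{sec:prelim} contains the definitions and states the two parts as Theorems \ref{th:partition} and \ref{th:john}. They are proved, independently of each other, in Sections \ref{sec:partition} and \ref{sec:john}. Section \ref{sec:proof} combines them and recalls the application to Korn's inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{John domains}

For a bounded open set $D\subset\R^2$ and $z\in\R^2$ we put
\[
\delta_D(z)=\dist(z,\R^2\setminus D),\qquad B_z=\{y\in\R^2:|y-z|\le\delta_D(z)\}.
\]
If $z\in D$, the interior of the closed disc $B_z$ lies in $D$ and its boundary meets $\partial D$. Hence $B_z\cap D$ is connected and
\begin{equation}\label{eq:disc}
\delta_D\le2\delta_D(z)\quad\text{on }B_z.
\end{equation}

\begin{definition}
A bounded domain $D$ is a $\varrho$-John domain if there is $p\in D$ such that every other point of $D$ can be joined to $p$ by a rectifiable curve $\gamma\colon[0,l]\to D$, parametrized by arc length and ending at $p$, with $\delta_D(\gamma(t))\ge\varrho t$ for all $t$.
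\end{definition}

This is the definition used in \cite{F1}.

\subsection{Formulation of the two intermediate results}

The following notion links the two parts of the proof.

\begin{definition}
Let $M\ge1$. A bounded domain $D$ is $M$-neckless if, for every $z\in D$, at most one component of $D\setminus B_z$ has area greater than $M\delta_D(z)^2$.
\end{definition}

\begin{theorem}\label{th:partition}
Let $0<\eps<1$ and let $\Omega$ be as in Theorem \ref{th:main}. Up to a null set, $\Omega$ is the disjoint union of finitely many $C\eps^{-2}$-neckless Jordan domains $\Omega_j\subset\Omega$ with Lipschitz boundary such that
\[
(1-\eps)\sum\nolimits_j\Ha(\partial\Omega_j)\le\Ha(\partial\Omega).
\]
\end{theorem}

\begin{theorem}\label{th:john}
Every $M$-neckless Jordan domain is a $cM^{-2}$-John domain.
\end{theorem}

\subsection{Notation and topological facts}

Here and below $C$ and $c$ are positive universal constants which may change from line to line. We write $|A|$ for the area of $A$, $B(z,r)$ for an open disc and $[x;y]$ for a closed segment. A Jordan domain is the bounded complementary component of a Jordan curve. The set $\Omega$ in Theorem \ref{th:main} is such a domain. A continuum is a nonempty compact connected set. We use two facts about continua in $\R^2$.

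\begin{itemize}
\item[(T1)] If two continua $K,K'$ intersect and $\R^2\setminus(K\cup K')$ is connected, then $K\cap K'$ is connected. This is a theorem of Janiszewski \cite{Jan}; see \cite[Theorem B]{Bing}.
\item[(T2)] If all finite intersections of members of a family of continua are continua, then so is the intersection of the whole family.
\end{itemize}
The second fact follows from compactness: two disjoint open sets which cover the whole intersection already cover a finite one.

\section{Neckless domains}\label{sec:partition}

In this section we prove Theorem \ref{th:partition}.

\subsection{Properties of the cells}

Let $\nu$ be the inner unit normal of $\partial\Omega$. As $\partial\Omega$ is a compact $C^1$-curve, there is $h>0$ such that for every $a\in\partial\Omega$, in orthonormal coordinates with origin $a$ and second axis in direction $\nu(a)$,
\begin{equation}\label{eq:flat}
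\Omega\cap B(a,10h)=\{y\in B(a,10h):y_2>f(y_1)\}
\end{equation}
for some $f\in C^1(\R)$ with $f(0)=0$ and $|f'|\le\frac1{10}$. No constant will depend on $h$.

Let $X$ be a maximal subset of $\{\delta_\Omega\ge h\}$ whose points have mutual distance at least $h$. It is finite. For $x\in X$ consider the open convex Voronoi region
\[
W_x=\{q\in\R^2:|q-x|<|q-y|\text{ for all }y\in X\setminus\{x\}\}
\]
and the \emph{cell} $V_x=W_x\cap\Omega$ with centre $x$. The set $\Sigma=\bigcup_x\partial W_x$ consists of finitely many closed Voronoi edges, each lying on the bisector of two points of $X$.

\begin{lemma}\label{le:cells}
\begin{itemize}
\item[(i)] Every point of $\overline\Omega$ has distance at most $3h$ from $X$.
\item[(ii)] If $q\in\overline{V_x}\cap\Omega$ and $0<t\le1$, then $B\big(q+t(x-q),th/2\big)\subset V_x$.
\item[(iii)] The Voronoi edges meet $\partial\Omega$ transversally, hence in finitely many points.
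\item[(iv)] $\Ha(\Sigma\cap\Omega\cap B(z,s))\le Cs$ for all $z\in\R^2$ and $0<s\le6h$.
\end{itemize}
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:inward}
a\in\partial\Omega,\quad\delta_\Omega(y)\ge h/2,\quad|y-a|\le4h\qquad\Longrightarrow\qquad(y-a)\cdot\nu(a)>0.
\end{equation}
Indeed, $y-\frac h2\nu(a)\in\overline\Omega$, so \eqref{eq:flat} gives $y_2-\frac h2\ge f(y_1)\ge-\frac{4h}{10}$.

(i) By maximality, every point of $\{\delta_\Omega\ge h\}$ is within distance $h$ of $X$. Any other $q\in\overline\Omega$ has the form $a+t\nu(a)$ with $a\in\partial\Omega$ and $0\le t<h$. Then $q+2h\nu(a)\in\{\delta_\Omega\ge h\}$ by \eqref{eq:flat}.

(ii) Let $y\in B(x,h/2)$. Then $y\in W_x$ and $\delta_\Omega(y)\ge h/2$, and $|y-q|\le4h$ by (i). By convexity $q+t(y-q)\in W_x$, so it suffices to show $[y;q]\subset\Omega$. If this fails, let $a\in\partial\Omega$ be the point of $[y;q]\setminus\Omega$ closest to $q$. Since $[a;q]\setminus\{a\}\subset\Omega$, we have $(q-a)\cdot\nu(a)\ge0$. Thus $(y-a)\cdot\nu(a)\le0$, contrary to \eqref{eq:inward}.

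(iii) Let $a\in\partial\Omega$ lie on the edge between $W_x$ and $W_y$. By (i) and \eqref{eq:inward}, the points $x$ and $y$ lie strictly on the same side of the tangent line at $a$. So this line is not their bisector.

(iv) By (i), the set in question is covered by the bisectors of pairs of points in $X\cap B(z,9h)$. There are at most $C$ such pairs.
\end{proof}

By (iii), $S=\partial\Omega\cup(\Sigma\cap\Omega)$ is a finite plane graph with $C^1$-edges, and the edges at any vertex leave it in distinct directions. Each edge in $\Omega$ lies between two different cells, and each edge in $\partial\Omega$ borders one cell. The cells cover $\Omega\setminus S$, and they are connected by (ii).

For $Y\subset X$ let $D(Y)\subset\Omega$ be the interior of $\bigcup_{x\in Y}\overline{V_x}$. Its boundary is the union of the edges that border exactly one cell with centre in $Y$. If $Y,Z\subset X$ are disjoint, then so are $D(Y)$ and $D(Z)$, and
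\begin{equation}\label{eq:add}
\begin{split}
|D(Y)|+|D(Z)|&=|D(Y\cup Z)|,\\
\Ha(\partial D(Y))+\Ha(\partial D(Z))&=\Ha(\partial D(Y\cup Z))+2\ell(Y,Z).
\end{split}
\end{equation}
Here $\ell(Y,Z)$ is the total length of the edges between a cell with centre in $Y$ and a cell with centre in $Z$.

\subsection{Partition into neckless domains}

For $Y\subset X$ define
\[
E(Y)=\Ha(\partial D(Y))-\eps|D(Y)|^{1/2}.
\]
The two coordinate projections of a bounded open set $D$ are contained in those of $\partial D$, so $|D|\le\Ha(\partial D)^2$. Therefore
\begin{equation}\label{eq:positive}
E(Y)\ge(1-\eps)\,\Ha(\partial D(Y))>0\qquad\text{for }Y\ne\emptyset.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:partition}]
Among the finitely many partitions of $X$ into any number of nonempty classes, choose one, $X=Y_1\cup\dots\cup Y_N$, which minimizes $\sum_jE(Y_j)$. The sets $\Omega_j=D(Y_j)$ are disjoint and cover $\Omega\setminus S$. By \eqref{eq:positive} and minimality,
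\[
(1-\eps)\sum\nolimits_j\Ha(\partial\Omega_j)\le\sum\nolimits_jE(Y_j)\le E(X)\le\Ha(\partial\Omega).
\]
It remains to study the shape of the pieces. Fix $j$ and write $Y=Y_j$, $D=\Omega_j$.

\step{Step 1: Splitting a class}
We claim that for every $Z\subset Y$
\begin{equation}\label{eq:iso}
\min\big\{|D(Z)|,|D(Y\setminus Z)|\big\}\le16\,\eps^{-2}\,\ell(Z,Y\setminus Z)^2.
\end{equation}
Let $\alpha\le\beta$ be the two areas. We may assume $\alpha>0$. Replacing $Y$ by the classes $Z$ and $Y\setminus Z$ does not lower the energy. Since $\sqrt{\alpha+\beta}\le\sqrt\beta+\frac12\sqrt\alpha$, we get from \eqref{eq:add}
\[
2\ell(Z,Y\setminus Z)\ge\eps\big(\sqrt\alpha+\sqrt\beta-\sqrt{\alpha+\beta}\big)\ge\tfrac12\eps\sqrt\alpha,
\]
which is \eqref{eq:iso}.

It follows that $D$ is connected. Indeed, any component $U$ of $D$ contains a cell, so $Y\cap U\neq\emptyset$. Two cells of $D$ which share an edge lie in the same component, so $\ell(Y\cap U,Y\setminus U)=0$. By \eqref{eq:iso}, every component thus contains all of $Y$.

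\step{Step 2: Filling holes}
Every vertex of the graph $\partial D$ has even degree, so $\partial D$ is a union of edge-disjoint Jordan curves. When a point crosses an edge of $\partial D$, it enters or leaves $D$, and the number of these curves surrounding it changes by one. Hence each point of $D$ is surrounded by an odd number of them. As $D$ is connected, one of the curves, $J\subset\partial D$, bounds a Jordan domain $D^*\supset D$. Moreover $D^*\subset\Omega$, because $\Omega$ is a Jordan domain and $J\subset\overline\Omega$.

Each $\Omega_k$ is connected and misses $J$, so it lies inside or outside $J$. Thus $D^*=D(Y^*)$, where $Y^*\supset Y$ is the union of the classes $Y_k$ with $\Omega_k\subset D^*$. From $J\subset\partial D$ and $D\subset D^*$ we get $E(Y^*)\le E(Y)$. If $Y^*$ contained a class other than $Y$, merging all classes in $Y^*$ would lower the total energy by \eqref{eq:positive}. So $Y^*=Y$, and $D=D^*$ is a Jordan domain.

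Its boundary $J$ is piecewise $C^1$. At a vertex the two outgoing unit tangents $\tau,\tau'$ are distinct, so $J$ is locally a Lipschitz graph over the line spanned by $\tau-\tau'$. Hence $D$ has Lipschitz boundary.

\step{Step 3: Absence of necks}
Let $z\in D$ and $r=\delta_D(z)$, and let $U$ be a component of $D\setminus B_z$. We compare $U$ with $D(Z)$, where $Z=Y\cap U$. Put
\[
s=\min\{12r,3h\},\qquad T=\{q\in\R^2:\dist(q,\partial B_z)\le s\}.
\]
We claim that, for $x\in Y$ and $q\in\overline{V_x}\cap D$,
\begin{equation}\label{eq:round}
\text{if exactly one of the points $x,q$ lies in $U$, then $q\in T$.}
\end{equation}
By Lemma \ref{le:cells}(ii) the segment $[q;x]$ lies in $D$. It therefore contains a point $w=q+t(x-q)$ of $\partial U\cap D\subset\partial B_z$. Lemma \ref{le:cells}(ii) and \eqref{eq:disc} give $th/2\le\delta_D(w)\le2r$. By Lemma \ref{le:cells}(i) we conclude $|w-q|\le3th\le s$, which proves \eqref{eq:round}.

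We use \eqref{eq:round} twice. First, $U$ and $D(Z)$ coincide outside $T\cup S$, a set of area at most $\pi(13r)^2$. Second, let $q$ be an interior point of an edge between $V_x$ and $V_y$, with $x\in Z$ and $y\in Y\setminus Z$. Then $q\in D$, and \eqref{eq:round} applies to $x$ or to $y$, so $q\in T$. Since $s\le12r$, the set $T$ is covered by at most $Cr/s$ discs of radius $2s\le6h$. Lemma \ref{le:cells}(iv) now gives $\ell(Z,Y\setminus Z)\le Cr$. Together with \eqref{eq:iso} this yields
\[
\min\{|U|,|D\setminus U|\}\le16\,\eps^{-2}\ell(Z,Y\setminus Z)^2+\pi(13r)^2\le C\eps^{-2}r^2.
\]
So $D\setminus B_z$ cannot have two components of area greater than $C\eps^{-2}r^2$.
\end{proof}

\section{Neckless Jordan domains are John domains}\label{sec:john}

In this section $D$ is a Jordan domain and $\delta=\delta_D$. Paths are identified with their images.

\subsection{Gates}

Let $x,p\in D$. We call $z\in D$ a \emph{gate} for $x$ and $p$ if $B_z$ meets every path from $x$ to $p$ in $D$.

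\begin{lemma}\label{le:gates}
The set $G$ of gates for $x$ and $p$ is a continuum containing $x$ and $p$.
\end{lemma}

\begin{proof}
We have $G=\bigcap_\gamma G_\gamma$, where $\gamma$ runs through the paths from $x$ to $p$ in $D$ and
\[
G_\gamma=\{z\in\R^2:\dist(z,\gamma)\le\delta(z)\}.
\]
Each $G_\gamma$ is compact, and $\gamma\subset G_\gamma\subset D$. If $z$ moves straight to a nearest point of $\gamma$, then $\dist(z,\gamma)$ decreases at unit speed and $\delta(z)$ decreases no faster. Hence $G_\gamma$ is connected. For the same reason, if $z\notin G_\gamma$, then every shortest segment from $z$ to $\R^2\setminus D$ misses $G_\gamma$.

Suppose that $K=G_{\gamma_1}\cap\dots\cap G_{\gamma_n}$ is a continuum, and let $K'=G_{\gamma_{n+1}}$. Both contain $x$ and $p$. By the last observation, every point outside $K\cup K'$ is joined to $\R^2\setminus D$ by a segment missing $K\cup K'$. The set $\R^2\setminus D$ is connected and also misses $K\cup K'$. So $\R^2\setminus(K\cup K')$ is connected, and $K\cap K'$ is a continuum by (T1). The lemma follows by induction and (T2).
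\end{proof}

\subsection{Construction of the curves}

We follow the gates until the distance to the boundary has doubled, and then start again. This iteration is standard in the theory of John domains; compare \cite{MS,NV}.

\begin{proof}[Proof of Theorem \ref{th:john}]
Let $D$ be $M$-neckless and let $p$ be a maximum point of $\delta$. Fix $x\in D\setminus\{p\}$, let $G$ be the set of gates for $x$ and $p$, and put
\[
r=\delta(x),\qquad s=\frac{r}{8\sqrt M}.
\]
For $z\in G$ and $y\in\{x,p\}$, let $U_z(y)$ be the component of $D\setminus B_z$ containing $y$, with $U_z(y)=\emptyset$ if $y\in B_z$. Since $z$ is a gate, $U_z(x)$ and $U_z(p)$ are disjoint. Hence
\begin{equation}\label{eq:small}
\min\{|U_z(x)|,|U_z(p)|\}\le M\delta(z)^2\qquad\text{for }z\in G.
\end{equation}

\step{Step 1: Distance of the gates from the boundary}
We show that $\delta(z)\ge2s$ for all $z\in G$. This is clear if $\delta(z)\ge r/4$. Otherwise $\delta<r/2$ on $B_z$ by \eqref{eq:disc}. Since $\delta(p)\ge\delta(x)=r$, the disc $B_z$ then misses $B(x,r/2)$ and $B(p,r/2)$. These two discs lie in $U_z(x)$ and $U_z(p)$, respectively. So \eqref{eq:small} gives $\pi r^2/4\le M\delta(z)^2$, and again $\delta(z)\ge2s$.

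\step{Step 2: A short chain of gates}
By Lemma \ref{le:gates} there is a chain $x=z_0,z_1,\dots,z_n$ in $G$ with $|z_{i+1}-z_i|<s$ such that $z_n=p$ or $\delta(z_n)\ge2r$. Choose one with $n$ minimal. Then $\delta(z_i)<2r$ for $i<n$, and $|z_i-z_k|\ge s$ whenever $|i-k|\ge2$. In particular, no point lies in more than two of the discs $B(z_i,s/2)\subset B_{z_i}\cap D$. We claim that
\begin{equation}\label{eq:count}
n\le CM^2.
\end{equation}

By \eqref{eq:small}, each $i<n$ belongs to $I(x)$ or $I(p)$, where
\[
I(y)=\{i<n:|U_{z_i}(y)|\le4Mr^2\}.
\]
Suppose $I(x)\neq\emptyset$ and fix a path from $x$ to $p$ in $D$. It meets all the discs $B_{z_i}$. Choose $k\in I(x)$ for which the first time at which it meets $B_{z_k}$ is largest, and let $i\in I(x)$. If $B_{z_i}$ intersects $B_{z_k}$, then $B_{z_i}\subset B(z_k,6r)$. If not, the path reaches the connected set $B_{z_i}\cap D\subset D\setminus B_{z_k}$ before it meets $B_{z_k}$, so this set lies in $U_{z_k}(x)$. Comparing areas, we find
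\[
\#I(x)\cdot\frac{\pi s^2}{4}\le2\,\big|U_{z_k}(x)\cup B(z_k,6r)\big|\le2(4M+36\pi)r^2.
\]
Reversing the path gives the same bound for $I(p)$. As $r^2=64Ms^2$ and $M\ge1$, this proves \eqref{eq:count}.

Let $\Gamma_x$ be the polygonal line through $z_0,\dots,z_n$. Its length is at most $CM^2s$, and $\delta\ge s$ on $\Gamma_x$ by Step 1. It ends at $p$ or at a point where $\delta\ge2\delta(x)$.

\step{Step 3: The John curve}
Put $x_0=x$, and let $x_{j+1}$ be the endpoint of $\Gamma_{x_j}$ as long as $x_j\ne p$. The numbers $s_j=\delta(x_j)/(8\sqrt M)$ satisfy $s_{j+1}\ge2s_j$ unless $x_{j+1}=p$. As $\delta$ is bounded, $x_m=p$ for some $m$. Let $\gamma$ be the concatenation of $\Gamma_{x_0},\dots,\Gamma_{x_{m-1}}$, parametrized by arc length. If $t$ belongs to the parameter interval of $\Gamma_{x_j}$, then
\[
t\le CM^2(s_0+\dots+s_j)\le2CM^2s_j\le2CM^2\,\delta(\gamma(t)).
\]
Hence $D$ is a $cM^{-2}$-John domain.
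\end{proof}

\section{Proof of the main result and application}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:partition} with $\eps=\theta/(1+\theta)$. Since $(1-\eps)^{-1}=1+\theta$, we obtain a finite partition into Jordan domains with Lipschitz boundary which satisfies \eqref{eq:main}. The pieces are $C\eps^{-2}$-neckless, so by Theorem \ref{th:john} they are $\varrho$-John domains with $\varrho=c\,\eps^4$.
\end{proof}

As pointed out in \cite{F1}, an inequality whose constant depends only on the John constant then holds uniformly on all pieces. For example, let $1<q<\infty$ and $u\in W^{1,q}(\Omega;\R^2)$. Korn's inequality on John domains \cite{ADM,DRS}, applied on each $\Omega_j$, provides skew-symmetric matrices $A_j$ with
\[
\sum_{j=1}^N\int_{\Omega_j}|\nabla u-A_j|^q\,dx\le C(\theta,q)\int_\Omega|\nabla u+\nabla u^T|^q\,dx,
\]
where the constant is independent of $\Omega$.

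\end{document}
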